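\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\gD}{\mathfrak g_D}
\newcommand{\lD}{\mathfrak l_D}
\newcommand{\cD}{\mathfrak c_D}
\newcommand{\fml}{[\![\hbar]\!]}
\newcommand{\ot}{\otimes}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\CYB}{CYB}

\begin{document}

\title{A direct construction of relative twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

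\begin{abstract}
Fix a semisimple complex Lie algebra $\g$, a standard Levi subalgebra $\lD$
with derived algebra $\gD$, and a non--degenerate invariant solution $\Phi$
of the pentagon equation for $\g$. Toledano Laredo proved that an
$\lD$--invariant twist $F$ carries $\Phi$ to its Harish--Chandra projection
$\Phi_D$ for $\gD$. We give a short proof, in which an approximate twist is
corrected by contracting its error against one central element of $\lD$.
The same contraction yields the uniqueness of $F$. We also show that the
symmetry $F^\Theta=F^{21}$ asserted in the original theorem can be achieved
exactly when $\Phi_D^\Theta=\Phi_D$, and that this condition can fail.
\end{abstract}
\maketitle

\section{Introduction}

Fix a semisimple complex Lie algebra $\g$, a Cartan subalgebra $\h$ and a
system of simple roots, with Dynkin diagram $D_\g$. A subdiagram
$D\subseteq D_\g$ determines a semisimple subalgebra $\gD$ and a Levi
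subalgebra
$$\lD=\gD+\h=\gD\oplus\cD$$
with centre $\cD$. We write $U=U\g$ and $U_D=U\gD$, and set
$$A_k=(U^{\ot k})^{\lD}\fml,\qquad
B_k=(U_D^{\ot k})^{\gD}\fml\subseteq A_k.$$

Throughout, $\Phi\in 1+\hbar^2(U^{\ot3})^\g\fml$ is a solution of the
pentagon equation
\begin{equation}\label{eq:pent}
(\id\ot\id\ot\Delta)(\Phi)\cdot(\Delta\ot\id\ot\id)(\Phi)
=(1\ot\Phi)\cdot(\id\ot\Delta\ot\id)(\Phi)\cdot(\Phi\ot1).
\end{equation}
Its twist by $F\in1+\hbar A_2$ is
$$(\Phi)_F=(1\ot F)\cdot(\id\ot\Delta)(F)\cdot\Phi\cdot
(\Delta\ot\id)(F)^{-1}\cdot(F\ot1)^{-1}.$$
A \emph{relative twist} is a solution $F$ of $(\Phi)_F=\Phi_D$, where
$\Phi_D\in B_3$ is the Harish--Chandra projection of $\Phi$.

Relative twists are part of the data of a quasi--Coxeter quasitriangular
quasibialgebra, and enter in this way into the computation of the monodromy
of the Casimir connection \cite{TL2}. For $D=\emptyset$, and under a symmetry
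assumption on $\Phi$, Donin and Shnider constructed them by a two--stage
obstruction theory \cite{DS}. Toledano Laredo extended their argument to
all $D$ and all non--degenerate $\Phi$, and proved uniqueness \cite{TL1}.
Two later constructions treat special $\Phi$. Appel and Toledano Laredo
\cite{ATL} start from a Lie associator and use generalised Verma modules, in
the manner of Etingof and Kazhdan \cite{EK}. For the KZ associator,
\cite{TL2} uses differential equations with irregular singularities.

The purpose of this paper is to prove the results of \cite{TL1} more simply.
Most of the work in \cite{TL1} goes into the second stage of the obstruction
theory. One has to show that the antisymmetrised obstruction is a cocycle
for a Schouten differential on $(\bigwedge\g)^{\gD}$, and to compute the
cohomology of that differential by comparing it with the
Chevalley--Eilenberg complex of an auxiliary Lie algebra. We need neither
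step. They are replaced by one identity between derivations of the tensor
algebra of $U$ (Proposition \ref{pr:homotopy}), which is checked on
generators. It leads to the explicit correction
$$F\longmapsto\Bigl(1+\frac1{m\hbar}\,s(E)\Bigr)F,$$
where $E$ is the error in the twist equation and $s$ is the contraction
against an element of $\cD$. This multiplies the leading term of $E$ by
$1-N/m$, for a diagonalisable operator $N$ with eigenvalues in
$\mathbb Z_{\geq0}$. Taking $m=1,2,\ldots$ in turn removes all of that term
except its component in $\lD^{\ot3}$.

Several ingredients are not new. The idea of correcting $F$ one order below
the error is due to \cite{DS}. The Harish--Chandra projection, the first
order term of $F$ and the descent through intermediate diagrams are taken
from \cite{TL1}, where contractions against $\cD$ also appear, in a homotopy
on $\bigwedge\g$. Our operator $s$ is the coalgebra form of the classical
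homotopy by which inner derivations act trivially on Hochschild cohomology.
What we add is its direct use on the twisted coproduct.

Sections \ref{se:HC} and \ref{se:r} contain the preliminaries, and
\S\ref{se:homotopy} the identity just mentioned. Existence is proved in
\S\ref{se:existence} and uniqueness in \S\ref{se:uniqueness}. No result of
\cite{TL1} is assumed. Besides textbook Lie theory, the proofs rely only on
three standard facts, stated as (T), (H) and (Y) in \S\ref{se:r}.

\begin{remark}
The last assertion of \cite[Thm.~5.1]{TL1} is that $F$ can be chosen with
$F^\Theta=F^{21}$ whenever $\Phi^{321}=\Phi^{-1}$ and $\Phi^\Theta=\Phi$,
where $\Theta$ is a Chevalley involution. We do not prove it in this form,
because it is false: the Harish--Chandra projection need not commute with
$\Theta$, and \S\ref{ss:example} gives a counterexample. We prove it under
the additional hypothesis $\Phi_D^\Theta=\Phi_D$, which is necessary, and
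give a substitute which holds without that hypothesis.
\end{remark}

\section{Harish--Chandra projections}\label{se:HC}

Define $t\in\cD$ by $\alpha(t)=0$ for the simple roots $\alpha\in D$, and
$\alpha(t)=1$ for the other simple roots. The negative, zero and positive
eigenvalues of $\ad t$ give a decomposition $\g=\n^-\oplus\lD\oplus\n^+$.
By the PBW theorem,
$$U=U\lD\oplus(\n^-U+U\n^+).$$
Let $p:U\to U_D$ be the projection onto $U\lD$, followed by the quotient map
$U\lD\to U_D$ which kills $\cD$. The second summand is a coideal, stable
under left and right multiplication by $\lD$. Hence $p$ is a map of
coalgebras and of $U_D$--bimodules, and commutes with $\ad\lD$. We write
$\pi$ for each of the maps $p^{\ot k}$. On $A_k$, this is the map denoted by
$\overline\pi^k_D$ in \cite{TL1}.

\begin{lemma}
The projection $\pi:A_k\to B_k$ is an algebra homomorphism.
\end{lemma}
\begin{proof}
The argument is the classical one \cite[\S7.4]{Di}. Let $L$ be the left
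ideal of $U^{\ot k}$ generated by the $k$ copies of $\n^+$, and $R$ the
right ideal generated by those of $\n^-$. A PBW monomial of
$\ad t$--weight zero has a factor in $\n^+$ if and only if it has one in
$\n^-$. Thus $\lD$--invariant elements $x,y$ can be written as $x_0+x'$ and
$y_0+y'$, with $x_0,y_0\in U\lD^{\ot k}$ and $x',y'\in L\cap R$. Then
$xy-x_0y_0=x'y+x_0y'\in R+L\subseteq\ker\pi$.
\end{proof}

It follows that $\Phi_D=\pi(\Phi)$ satisfies the pentagon equation, and that
\begin{equation}\label{eq:pi}
\pi\bigl((\Phi)_F\bigr)=(\Phi_D)_{\pi(F)}\qquad\text{for }F\in1+\hbar A_2.
\end{equation}

\section{Twists and the standard $r$--matrix}\label{se:r}

\subsection{}
For $F\in1+\hbar A_2$, put $\Delta_F=F\Delta(\cdot)F^{-1}$. This agrees with
$\Delta$ on $U\lD$. We use the basic property of twisting \cite[\S1]{Dr2}:
\begin{itemize}
\item[(T)] $(\Phi)_F$ satisfies \eqref{eq:pent} with $\Delta$ replaced by
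$\Delta_F$.
\end{itemize}
Directly from the definition,
\begin{equation}\label{eq:compose}
(\Phi)_{GF}=(1\ot G)\cdot(\id\ot\Delta_F)(G)\cdot(\Phi)_F\cdot
(\Delta_F\ot\id)(G)^{-1}\cdot(G\ot1)^{-1}.
\end{equation}
In particular, $(\Phi)_{GF}=((\Phi)_F)_G$ if $G$ has coefficients in
$U\lD^{\ot2}$.

The gauge transform of $F$ by $u\in1+\hbar A_1$ is
$u\bullet F=(u\ot u)F\Delta(u)^{-1}$. Since $\Phi$ is $\g$--invariant,
passing from $F$ to $u\bullet F$ conjugates $(\Phi)_F$ by $u^{\ot3}$. It
therefore leaves $(\Phi)_F$ unchanged if $(\Phi)_F\in B_3$.

\subsection{}
The Hochschild differential of $x\in U^{\ot k}$ is
\begin{equation}\label{eq:d}
dx=1\ot x+\sum_{i=1}^k(-1)^i
(\id^{\ot(i-1)}\ot\Delta\ot\id^{\ot(k-i)})(x)+(-1)^{k+1}x\ot1.
\end{equation}
Let $\Alt=\frac1{k!}\sum_\sigma\operatorname{sgn}(\sigma)\sigma$, and
identify $\ext k\g$ with $\Alt(\g^{\ot k})$, so that
$a\wedge b=\frac12(a\ot b-b\ot a)$. The cohomology of $d$ is known for any
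Lie algebra in characteristic zero \cite[Prop.~2.2]{Dr2}:
\begin{itemize}
\item[(H)] $\Alt\circ\, d=0$. If $dx=0$, then $\Alt x\in\ext k\g$ and
$x=\Alt x+dy$ for some $y$.
\end{itemize}
If $x$ is $\lD$--invariant, then $y$ can be taken $\lD$--invariant, by
complete reducibility. We shall always do so. Since $\gD$ has no non--zero
invariants in $\gD$ or $\ext2\gD$,
\begin{equation}\label{eq:invariants}
(\ext2\lD)^{\lD}=\ext2\cD,\qquad
(\ext3\lD)^{\lD}=(\ext3\gD)^{\gD}\oplus\ext3\cD.
\end{equation}

\subsection{}
Write $\Phi\equiv1+\hbar^2\varphi$ mod $\hbar^3$. By \eqref{eq:pent},
$d\varphi=0$, so $\Alt\varphi\in(\ext3\g)^\g$. We assume from now on that
$\Phi$ is \emph{non--degenerate}, meaning that $\Alt\varphi$ has a non--zero
component along each simple ideal of $\g$. Equivalently,
\begin{equation}\label{eq:nondeg}
\Alt\varphi=\tfrac16[\Omega^{12},\Omega^{23}],
\end{equation}
where $\Omega$ is the Casimir tensor of a non--degenerate invariant
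symmetric form $(\cdot,\cdot)$ on $\g$. Fix any such form, and root vectors
with $(x_\alpha,x_{-\alpha})=1$. The standard $r$--matrix is
$r_\g=\sum_{\alpha>0}x_\alpha\wedge x_{-\alpha}$. With
$\CYB(r)=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]$, it satisfies the
modified Yang--Baxter equation \cite{Dr1}:
\begin{itemize}
\item[(Y)] $\CYB(r_\g)=\frac14[\Omega^{12},\Omega^{23}]$.
\end{itemize}
Let $\Omega_D,r_D$ be the corresponding tensors for the restriction of the
form to $\gD$, and put
$$f=r_\g-r_D=\sum_{\alpha(t)>0}x_\alpha\wedge x_{-\alpha}.$$
This is $\lD$--invariant, because the sum runs over dual bases of the
$\lD$--modules $\n^\pm$. Call $F\in A_2$ \emph{admissible} if
$F\equiv1+\hbar f$ mod $\hbar^2$.

\begin{lemma}\label{le:start}
If $F$ is admissible, then $(\Phi)_F\equiv1+\hbar^2\psi$ mod $\hbar^3$, where
$\Alt\psi=\frac16[\Omega_D^{12},\Omega_D^{23}]$.
\end{lemma}
\begin{proof}
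The coefficient of $\hbar$ is $df=0$. If $g$ is the coefficient of $\hbar^2$
in $F$, then
$$\psi=\varphi+dg+f^{23}(f^{12}+f^{13})-f^{12}(f^{13}+f^{23}).$$
As $f$ is skew, the products $f^{12}f^{13}$, $f^{12}f^{23}$ and
$f^{13}f^{23}$ have the same image $a$ under $\Alt$, and the products in the
opposite order have image $-a$. Therefore
$$\Alt\psi=\Alt\varphi-4a=\Alt\varphi-\tfrac23\Alt\CYB(f).$$
The cross terms in $\CYB(f+r_D)$ are
$$[f^{12},r_D^{13}+r_D^{23}]+[f^{13},r_D^{21}+r_D^{23}]
-[f^{23},r_D^{12}+r_D^{13}],$$
and each vanishes by the $\gD$--invariance of $f$. So
$\CYB(f)=\CYB(r_\g)-\CYB(r_D)$, and the claim follows from (Y) and
\eqref{eq:nondeg}.
\end{proof}

\section{A homotopy for the twisted coproduct}\label{se:homotopy}

\subsection{}
In this section, $F$ is admissible. Let $d_F$ be given by \eqref{eq:d} with
$\Delta_F$ in place of $\Delta$, so that $d_F\equiv d$ mod $\hbar$. Its
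square need not vanish. Because $(\Phi)_F\equiv1$ mod $\hbar^2$, it
linearises both the twist equation and the pentagon equation to two orders
in $\hbar$.

\begin{lemma}\label{le:linear}
Let $n\geq2$.
\begin{enumerate}
\item If $\eta\in\hbar^nA_2$, then
$(\Phi)_{(1+\eta)F}\equiv(\Phi)_F+d_F\eta$ mod $\hbar^{n+2}$.
\item If $\Psi\in1+\hbar^2B_3$ satisfies the pentagon equation and
$E=(\Phi)_F-\Psi$ lies in $\hbar^nA_3$, then $d_FE\equiv0$ mod
$\hbar^{n+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), expand \eqref{eq:compose} with $G=1+\eta$. For (ii), note that
$\Psi$ satisfies the pentagon equation for $\Delta_F$, since
$\Delta_F=\Delta$ on $U_D$. So does $\Psi+E$, by (T). Subtract the two
equations. In both cases, each term omitted is a product involving $\eta$ or
$E$ and another factor divisible by $\hbar^2$.
\end{proof}

\subsection{}
Extend the linear form $(t,\cdot)$ on $\g$ to a form $\tau$ on $U$, by
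letting it vanish on an $\ad\g$--stable complement of $\g$. Define
$s:U^{\ot k}\to U^{\ot(k-1)}$ by
$$s(u_1\ot\cdots\ot u_k)=\sum_{i=1}^k(-1)^{i-1}\tau(u_i)\,
u_1\ot\cdots\ot\widehat{u_i}\ot\cdots\ot u_k.$$
Define $N$ on $\g$ by $Nx=|m|x$ if $[t,x]=mx$, and on $\g^{\ot k}$ as the
sum of its actions on the factors. Both $s$ and $N$ commute with $\ad\lD$,
since $t$ is central in $\lD$. The operator $N$ preserves $\ext k\g$, is
diagonalisable with eigenvalues in $\mathbb Z_{\geq0}$, and has kernel
$\lD^{\ot k}$.

\begin{proposition}\label{pr:homotopy}
If $X\in U^{\ot k}\fml$ has constant term $x\in\g^{\ot k}$, then
$$(d_Fs+sd_F)X\equiv-\hbar Nx\mod\hbar^2.$$
\end{proposition}
\begin{proof}
Both $d_F$ and $s$ are odd derivations of the tensor algebra
$\bigoplus_{k\geq0}U^{\ot k}\fml$, vanishing on scalars. Hence
$C=d_Fs+sd_F$ is an even derivation. It is therefore enough to show that
$C\equiv0$ mod $\hbar$ on $U$, and that $C\equiv-\hbar N$ mod $\hbar^2$ on
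$\g$.

Since $s$ kills the symmetric elements of $U^{\ot2}$, we have, for $u\in U$,
$$Cu=s(1\ot u-\Delta_Fu+u\ot1)\equiv\hbar\,s[\Delta u,f]\mod\hbar^2.$$
This gives the first claim. If $u\in\g$ and $[t,u]=mu$, then
$\tau([u,y])=m(u,y)$ for $y\in\g$. As $\tau(x_{\pm\alpha})=0$, we get
\[s[\Delta u,f]=m\sum_{\alpha(t)>0}
\bigl((u,x_\alpha)x_{-\alpha}-(u,x_{-\alpha})x_\alpha\bigr)=-|m|u.\qedhere\]
\end{proof}

\begin{corollary}\label{co:step}
Let $\Psi\in1+\hbar^2B_3$ satisfy the pentagon equation. Assume that
$E=(\Phi)_F-\Psi\equiv\hbar^ne$ mod $\hbar^{n+1}$, with $n\geq3$ and
$e\in\g^{\ot3}$. Then, for $m\neq0$, the element
$F'=\bigl(1+\frac1{m\hbar}sE\bigr)F$ is admissible, agrees with $F$ mod
$\hbar^{n-1}$, and satisfies
$$(\Phi)_{F'}-\Psi\equiv\hbar^n(1-N/m)e\mod\hbar^{n+1}.$$
\end{corollary}
\begin{proof}
By Lemma \ref{le:linear}(ii) and Proposition \ref{pr:homotopy},
$d_FsE\equiv-\hbar^{n+1}Ne$ mod $\hbar^{n+2}$. Now apply Lemma
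\ref{le:linear}(i) to $\eta=sE/m\hbar\in\hbar^{n-1}A_2$.
\end{proof}

\section{Existence of relative twists}\label{se:existence}

\subsection{}
Let $\Theta$ be an involutive automorphism of $\g$ equal to $-1$ on $\h$.

\begin{theorem}\label{th:existence}
Let $\Phi$ be non--degenerate, and let $\Phi_D=\pi(\Phi)$.
\begin{enumerate}
\item There is an $F\in1+\hbar(U\g^{\ot2})^{\lD}\fml$ with
$$(\Phi)_F=\Phi_D,\qquad\pi(F)=1,\qquad
F\equiv1+\hbar(r_\g-r_D)\mod\hbar^2.$$
\end{enumerate}
Suppose moreover that
\begin{equation}\label{eq:sym}
\Phi^{321}=\Phi^{-1}\qquad\text{and}\qquad\Phi^\Theta=\Phi.
\end{equation}
\begin{enumerate}
\setcounter{enumi}{1}
\item There is an admissible $F$ with $F^\Theta=F^{21}$ and
$(\Phi)_F=(\Phi_D)_{\pi(F)}$.
\item The twist in \textup{(i)} can be chosen with $F^\Theta=F^{21}$ if and
only if $\Phi_D^\Theta=\Phi_D$.
\end{enumerate}
\end{theorem}

Part (i) is proved in \S\S\ref{ss:normalise}--\ref{ss:corank}, and parts
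(ii) and (iii) in \S\S\ref{ss:average}--\ref{ss:iff}.

\subsection{}\label{ss:normalise}
It suffices to prove the following statement.
\begin{equation}\label{eq:goal}
\text{There is an admissible $F$ such that $(\Phi)_F\in B_3$.}
\end{equation}
Indeed, $F'=\pi(F)^{-1}F$ is then admissible, because $\pi(f)=0$, and
$\pi(F')=1$. By \eqref{eq:compose}, $(\Phi)_{F'}$ still lies in $B_3$. It is
therefore equal to its projection, which is $\Phi_D$ by \eqref{eq:pi}.

\subsection{}\label{ss:descent}
It also suffices to prove \eqref{eq:goal} when $|D_\g\setminus D|=1$. To see
this, argue by induction on $|D_\g\setminus D|$, taking $F=1$ if $D=D_\g$.
Choose $D'\supseteq D$ with $|D_\g\setminus D'|=1$, and let $F'$ satisfy
\eqref{eq:goal} for $D'$. By (T), $\Phi'=(\Phi)_{F'}$ is an invariant
solution of the pentagon equation for $\g_{D'}$. By Lemma \ref{le:start}, it
satisfies \eqref{eq:nondeg} for the restricted form. The inductive
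hypothesis gives a twist $F''$ for $\Phi'$ and $D\subseteq D'$. It is
$\lD$--invariant, since $\mathfrak c_{D'}$ commutes with $\g_{D'}$. By
\eqref{eq:compose}, $F''F'$ satisfies \eqref{eq:goal} for $\Phi$ and $D$.

\subsection{}\label{ss:corank}
Assume now that $\dim\cD=1$. Say that an admissible $F$ has \emph{order $n$}
if $(\Phi)_F\in B_3+\hbar^nA_3$. Thus $1+\hbar f$ has order $2$. We show
that an $F$ of order $n\geq2$ can be given order $n+1$ without being changed
modulo $\hbar^{\max(2,n-1)}$. The resulting sequence converges to a solution
of \eqref{eq:goal}.

Put $\Psi=\pi((\Phi)_F)\in1+\hbar^2B_3$. This is a $\gD$--invariant twist of
$\Phi_D$ by \eqref{eq:pi}, so it satisfies the pentagon equation. We keep
$\Psi$ fixed while modifying $F$. Write
$$(\Phi)_F\equiv\Psi+\hbar^ne\mod\hbar^{n+1}.$$
By Lemma \ref{le:linear}(ii), $de=0$, so $e=\Alt e+dg$ by (H). Replacing $F$
by $(1-\hbar^ng)F$ replaces $e$ by $\Alt e\in(\ext3\g)^{\lD}$.

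If $n=2$, then $\Alt e=(1-\pi)\Alt\psi=0$ by Lemma \ref{le:start}, and we
are done.

If $n\geq3$, apply Corollary \ref{co:step} once for each non--zero
eigenvalue $m$ of $N$ on $\ext3\g$. The leading error becomes
$\prod_m(1-N/m)\Alt e$, which is killed by $N$ and so lies in
$(\ext3\lD)^{\lD}$. Since $\ext3\cD=0$, this space is contained in $B_3$ by
\eqref{eq:invariants}. The new $F$ therefore has order $n+1$. This proves
(i).\qed

\subsection{}\label{ss:average}
For $x\in U^{\ot k}\fml$, let $x^*$ be obtained by applying $\Theta$ to each
factor and reversing the order of the factors. This is an algebra involution
preserving $A_k$ and $B_k$, and the condition $F^\Theta=F^{21}$ reads
$F^*=F$. We have $f^*=f$, because $\Theta x_\alpha=c_\alpha x_{-\alpha}$ and
$\Theta x_{-\alpha}=c_\alpha^{-1}x_\alpha$ for some scalars $c_\alpha$.
Condition \eqref{eq:sym} gives $\Phi^*=\Phi^{-1}$, which in turn gives
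\begin{equation}\label{eq:star}
\bigl((\Phi)_F\bigr)^*=\bigl((\Phi)_{F^*}\bigr)^{-1}.
\end{equation}

We claim that \eqref{eq:goal} has a solution with $F^*=F$ whenever
$\Phi^*=\Phi^{-1}$. By \eqref{eq:pi}, this proves (ii). Suppose that a step
of \S\ref{ss:corank} leads from $F=F^*$ to $F'$, of order $n+1$. By
\eqref{eq:star}, $F'^*$ has order $n+1$ too. By Lemma \ref{le:linear}(i),
the map $G\mapsto(\Phi)_G$ mod $\hbar^{n+1}$ is affine on
$F+\hbar^{\max(2,n-1)}A_2$. So $(F'+F'^*)/2$ has order $n+1$, and we use it
in place of $F'$. This settles the case $\dim\cD=1$. The induction of
\S\ref{ss:descent} then applies unchanged, since $\Phi'^*=\Phi'^{-1}$ by
\eqref{eq:star}.\qed

\subsection{}\label{ss:iff}
We turn to (iii). Since $\pi$ commutes with permutations,
$\Phi_D^{321}=\Phi_D^{-1}$. The condition $\Phi_D^\Theta=\Phi_D$ is thus
equivalent to $\Phi_D^*=\Phi_D^{-1}$, and it is necessary by
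\eqref{eq:star}.

Assume that it holds. Take $F$ as in (ii), with $\pi(F)\equiv1+\hbar^ng$ mod
$\hbar^{n+1}$ for some $n\geq2$. Then $(\Phi)_F\equiv\Phi_D+\hbar^ndg$. The
involution $*$ inverts both $(\Phi)_F$ and $\Phi_D$, so
$dg=-(dg)^*=d(g^*)$. By (H) for $\gD$, and since $(\ext2\gD)^{\gD}=0$,
$$g=g_0+dw,\qquad\text{where } g_0=\tfrac12(g+g^*)\text{ and }
w\in U_D^{\gD}.$$
We show below that $w=p(z)$ for some $\Theta$--fixed $z\in U^{\lD}$. Then
$$F'=(1-\hbar^ng_0)\cdot\bigl((1-\hbar^nz)\bullet F\bigr)$$
is again as in (ii), and $\pi(F')\equiv1$ mod $\hbar^{n+1}$. Iterating and
passing to the limit proves (iii).

To find $z$, write $\gD=\mathfrak a\oplus\mathfrak b$, where $\mathfrak a$
is the sum of the simple ideals of $\g$ contained in $\gD$, and
$\mathfrak b$ is the sum of the other simple ideals of $\gD$. The projection
$q:U\to U\mathfrak a$ commutes with $\Theta$, and $qp=q$. So
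$q^{\ot2}\pi(F)=q^{\ot2}(F)$ is fixed by $*$, whence $dq(w)=0$. Thus
$q(w)\in\mathfrak a^{\mathfrak a}=0$, that is, $w\in\mathfrak bU_D$.

Now let $K=\ker p$, and consider the two--sided ideal
$J=U_D\cap(K+\Theta K)$ of $U_D$. For a simple root $\alpha\notin D$, the
element $h=x_\alpha x_{-\alpha}-x_{-\alpha}x_\alpha$ lies in $\Theta K+K$,
so $p(h)\in J$. If $\beta\in D$ is adjacent to $\alpha$, then
$[p(h),x_\beta]=\beta(h)x_\beta\neq0$, so $x_\beta\in J$. Every simple ideal
of $\mathfrak b$ contains such an $x_\beta$. Hence $\mathfrak b\subseteq J$
and $w\in J$. Write $w=a+\Theta b$ with $a,b\in K$, which we may take
$\lD$--invariant by complete reducibility. Then $z=b+\Theta b$ is fixed by
$\Theta$, and $p(z)=p(\Theta b)=w$.\qed

\subsection{}\label{ss:example}
The condition in (iii) holds if $D=\emptyset$, or if $\Theta$ restricts to
an inner automorphism of $\gD$. It also holds if $\Phi$ is a series in
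$\Omega^{12}$ and $\Omega^{23}$, for example a Lie associator, because
$\pi(\Omega)=\Omega_D$. The following example shows that it is not a
consequence of \eqref{eq:sym}.

Let $\g=\mathfrak{sl}_4$, and let $\gD=\mathfrak{sl}_3$ be the upper left
block. Regard central elements of $U$ as symmetric polynomials in the
coordinates $\xi_1,\ldots,\xi_4$ of the $\rho$--shifted highest weight,
where $\sum\xi_i=0$. Use coordinates $y_1,y_2,y_3$ for $U_D$ in the same
way. Twisting a finite--dimensional module by $\Theta$ gives its dual, so
$\Theta$ acts on these polynomials by changing the signs of the variables.
Thus $z=\sum\xi_i^4$ is fixed by $\Theta$. Evaluating it on highest weights
which vanish on $t$ gives
$$p(z)=\sum_{i=1}^3\bigl(y_i+\tfrac12\bigr)^4+\bigl(\tfrac32\bigr)^4=a+b,$$
where $a$ is even of degree $4$, and $b=2\sum y_i^3\neq0$ is odd.

Take a non--degenerate $\Phi$ satisfying \eqref{eq:sym}, for instance the KZ
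associator (see also \cite[Thm.~2.1]{DS}). The element $G=1+\hbar^3z\ot z$
is $\g$--invariant and $G=G^{21}=G^\Theta$. So $\Phi'=(\Phi)_G$ is another
non--degenerate invariant solution of \eqref{eq:pent} and \eqref{eq:sym}.
We have
$$\pi(\Phi')-\pi(\Phi)\equiv\hbar^3\,d\bigl(p(z)\ot p(z)\bigr)
\mod\hbar^4,$$
and the $\Theta$--odd part of this coefficient is
$$da\ot b-a\ot db+db\ot a-b\ot da.$$
Identify $U_D$ with the graded coalgebra $S\gD$ by symmetrisation. Only the
second term contributes in tridegree $(4,1,2)$, and its contribution is
non--zero. Hence $\pi(\Phi)$ and $\pi(\Phi')$ are not both fixed by
$\Theta$, and at least one of $\Phi,\Phi'$ has no relative twist with
$F^\Theta=F^{21}$.

\section{Uniqueness of relative twists}\label{se:uniqueness}

In this section the target of the twist need not be $\pi(\Phi)$. The
following is \cite[Thm.~6.1]{TL1}, with the hypothesis on the first order
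terms in the form in which it is used there.

\begin{theorem}
Let $\Phi$ be non--degenerate and $\Psi\in1+\hbar^2B_3$. For $i=1,2$, let
$F_i=1+\hbar f_i+\cdots\in A_2$ satisfy $(\Phi)_{F_i}=\Psi$ and
$\Alt f_i\in r_\g-r_D+\ext2\cD$.
\begin{enumerate}
\item $F_2=e^\lambda\cdot(u\bullet F_1)$ for some
$\lambda\in\hbar\ext2\cD\fml$ and $u\in1+\hbar A_1$. Here $\lambda$ is
unique, and $u$ is unique up to a factor in $\exp(\hbar\cD\fml)$.
\item If $\pi(F_1)=\pi(F_2)=1$, then $\pi(u)=1$.
\item If $F_i^\Theta=F_i^{21}$ for $i=1,2$, then $\lambda=0$, and exactly
one choice of $u$ is fixed by $\Theta$.
\item If $|D_\g\setminus D|\leq1$, then $\lambda=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The pairs $(\lambda,u)$ form a group, which acts on the solutions of
$(\Phi)_F=\Psi$ by $F\mapsto e^\lambda(u\bullet F)$. Indeed,
$(\Psi)_{e^\lambda}=\Psi$, because $d\lambda=0$ and $\cD$ is central in
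$\lD$. A pair congruent to $(\hbar^n\mu,1+\hbar^nv)$ mod $\hbar^{n+1}$
changes $F$ by
\begin{equation}\label{eq:action}
\hbar^n(\mu+dv)\mod\hbar^{n+1}.
\end{equation}
The twist equation gives $df_i=0$. By (H) and \eqref{eq:action}, we may
therefore assume that $F_1$ and $F_2$ are admissible.

Suppose that $F_2=(1+\eta)F_1$, with $\eta\equiv\hbar^n\mu$ mod
$\hbar^{n+1}$ and $n\geq2$. Lemma \ref{le:linear}(i) gives
$d_{F_1}\eta\equiv0$ mod $\hbar^{n+2}$. In particular $d\mu=0$, so after
replacing $F_1$ by a gauge transform $(1+\hbar^nv)\bullet F_1$ we may assume
that $\mu\in(\ext2\g)^{\lD}$. Proposition \ref{pr:homotopy} now gives
$$d_{F_1}s\eta\equiv-\hbar^{n+1}N\mu\mod\hbar^{n+2}.$$
Write $s\eta=\hbar^ns\mu+\hbar^{n+1}y+\cdots$. The element $s\mu$ lies in
$\g^{\lD}=\cD$, so $d_{F_1}$ kills it. Hence $N\mu=-dy$, and applying $\Alt$
gives $N\mu=0$. By \eqref{eq:invariants}, $\mu\in\ext2\cD$. Multiplying
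$F_1$ by $\exp(\hbar^n\mu)$ makes it agree with $F_2$ mod $\hbar^{n+1}$.
These corrections converge to the required pair $(\lambda,u)$.

The pairs $(0,e^c)$ with $c\in\hbar\cD\fml$ act trivially. Conversely,
suppose that $(\lambda,u)$ fixes $F_1$ and is congruent to
$(\hbar^n\mu,1+\hbar^nv)$ mod $\hbar^{n+1}$. Then $\mu+dv=0$, so (H) gives
$\mu=0$ and $v\in\g^{\lD}=\cD$. Replacing $u$ by $u\exp(-\hbar^nv)$ and
repeating, we find that $\lambda=0$ and $u\in\exp(\hbar\cD\fml)$.

(ii) Applying $\pi$ to (i) shows that $\pi(u)$ is group--like. Its logarithm
is then primitive and $\gD$--invariant, hence zero.

(iii) Applying $*$ shows that $(-\lambda,u^\Theta)$ also carries $F_1$ to
$F_2$. By (i), $\lambda=0$ and $u^\Theta=ue^c$ with $c\in\hbar\cD\fml$. Since
$\Theta=-1$ on $\cD$, the only $\Theta$--fixed choice is $ue^{c/2}$.

(iv) In this case $\ext2\cD=0$.
\end{proof}

\end{document}
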